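\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\ranking}{\textsf{Ranking}\xspace}
\newcommand{\R}{\mathsf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\title{The Worst Case of Ranking: Refuting a Conjecture of Karp, Vazirani and Vazirani via the Slack of a Continuous LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When Karp, Vazirani and Vazirani introduced the Ranking algorithm for online bipartite matching in 1990, they conjectured that its worst input, among graphs with a perfect matching of size $n$, is the complete upper-triangular graph. The conjecture would make Ranking exactly optimal for every $n$. Feige showed that on this graph the expected size of the matching is $(1-1/e)n+1-2/e+o(1)$, while the general guarantee is $(1-1/e)n$.

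We prove that the conjecture is false for every sufficiently large $n$. Moreover, we determine the worst case of Ranking up to a vanishing additive error: it is $(1-1/e)n+o(1)$.

The proof relates bad and good events through the alternating path created by removing one vertex, and keeps track of the exact slack in the resulting continuous LP. On the triangular graph, all of the slack comes from paths that end at the perfect partner of the removed vertex. We construct graphs in which such a path almost never gets near the partner, and in which no other slack appears.
\end{abstract}

\section{Introduction}\label{sec:intro}

Online bipartite matching, introduced by Karp, Vazirani and Vazirani~\cite{KVV90}, is one of the basic problems in online algorithms. It can be stated as the following game.

\medskip
\noindent\textsf{Online Bipartite Matching.}
An adversary fixes a bipartite graph $G(U,V,E)$ with $|U|=|V|=n$ that has a perfect matching, together with an order on $U$. We call this an \emph{instance of size $n$}. The algorithm knows the \emph{offline} vertices $V$ in advance. The \emph{online} vertices $U$ arrive in the chosen order. Each one reveals its edges, and is then either matched irrevocably to an unmatched neighbor or discarded. The goal is to maximize the expected size of the matching.

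\medskip
The \ranking algorithm orders $V$ uniformly at random, and gives each online vertex its first unmatched neighbor in that order. Let $\R(G)$ be the expected size of its matching on the instance $G$, and let $\rho_n$ be the minimum of $\R(G)$ over all instances of size $n$.

The standard hard instance is the \emph{complete upper-triangular graph} $T_n$, in which the $i$-th online vertex is adjacent to the offline vertices $i,i+1,\ldots,n$. If the offline vertices of $T_n$ are relabeled at random, then no online algorithm matches more than $\R(T_n)$ edges in expectation~\cite{KVV90}. Karp, Vazirani and Vazirani conjectured that $T_n$ is a worst input for \ranking, that is,
\[
\rho_n=\R(T_n).
\]
This would solve the game exactly for every $n$, with \ranking as an optimal strategy for the algorithm and the relabeled $T_n$ as an optimal strategy for the adversary.

The two sides of the conjectured equality are known to be very close. The analysis of Devanur, Jain and Kleinberg~\cite{DJK13} gives $\rho_n\ge(1-1/e)n$. Feige~\cite{Feige19}, who discusses the conjecture as an open problem, proved that
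\begin{equation}\label{eq:feige}
\R(T_n)=\Bigl(1-\frac1e\Bigr)n+1-\frac2e+O\Bigl(\frac1{n!}\Bigr).
\end{equation}
Hence the additive term $\rho_n-(1-1/e)n$ lies asymptotically between $0$ and $1-2/e\approx0.264$, and the conjecture places it at the upper end. We show that it is at the lower end.

\subsection{Our Contribution and Techniques}

\begin{theorem}\label{th:main}
For every $\varepsilon>0$ and every sufficiently large $n$, there is an instance $G$ of size $n$ with $\R(G)\le(1-1/e)n+\varepsilon$. Consequently,
\[
\lim_{n\to\infty}\bigl(\rho_n-(1-1/e)n\bigr)=0 .
\]
\end{theorem}

Comparing with~\eqref{eq:feige} gives the following.

\begin{corollary}\label{cor:kvv}
The difference $\R(T_n)-\rho_n$ tends to $1-2/e$. In particular, the conjecture of Karp, Vazirani and Vazirani fails for every sufficiently large $n$.
\end{corollary}

Thus, for large $n$, at least one of \ranking and the relabeled $T_n$ is not an optimal strategy. We do not determine the value of the game over all online algorithms. We also make no attempt to find a small counterexample.

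\medskip
\noindent\textbf{(1) Measuring the Slack of a Continuous LP.}
We start from the method that Chan, Chen, Wu and Zhao~\cite{CCWZ} used to analyze \ranking on arbitrary graphs. They follow the alternating path created by removing one vertex, use it to relate bad events to good events, and solve the resulting continuous LP by complementary slackness. They use the method to prove a guarantee, and we use it to design a hard instance. We count exactly the good events that the relation leaves unused, and obtain an identity
\[
\R(G)=\Bigl(1-\frac1e\Bigr)n+\int_0^1e^{y-1}\bigl(N(y)+S(y)\bigr)\,dy .
\]
The term $N$ counts offline vertices that have lost their perfect partner but still have another free neighbor. The term $S$ counts offline vertices whose own alternating path ends at their perfect partner. The identity lets us estimate a quantity of order $n$ to within $o(1)$, using only coarse concentration bounds.

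\medskip
\noindent\textbf{(2) Keeping the Alternating Path Away from the Partner.}
In $T_n$ the matched online vertices always form a prefix. This makes $N$ vanish. It also forces every alternating path to advance along the online vertices one at a time, so the path cannot skip the partner, and this accounts for the term $1-2/e$.

We replace the single prefix by many \emph{chains}, arranged on a cycle and filled in parallel. For most values of its rank, an offline vertex that gets matched uses a chain far behind the chain of its partner. Only over a short range of ranks, just before it would become unmatched, does its choice run through the chains in between. The alternating path of the vertex cannot follow this route on its own, because it changes chain only when it meets another vertex that is changing chain at that moment. We let the lengths of the routes grow geometrically. Then the path covers on average at most a quarter of the required distance, and covers all of it with exponentially small probability.

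\medskip
Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:slack} proves the identity. Section~\ref{sec:instance} constructs the instance. Section~\ref{sec:analysis} bounds its slack and proves Theorem~\ref{th:main}.

\subsection{Related Work}

\noindent\textbf{Analyses of \ranking.}
The analysis in~\cite{KVV90} was corrected and simplified by Goel and Mehta~\cite{GM08} and by Birnbaum and Mathieu~\cite{BM08}. The bound $(1-1/e)n$, with no lower-order loss, follows from the randomized primal-dual proof in~\cite{DJK13}; see also Eden, Feldman, Fiat and Segal~\cite{EFFS21}. The tools in Section~\ref{sec:pre} go back to~\cite{KVV90}. The inequality behind Section~\ref{sec:slack} is the standard one from this line of work, and we only make its slack explicit.

\medskip
\noindent\textbf{The Triangular Instance.}
Besides~\eqref{eq:feige}, Feige~\cite{Feige19} showed that the triangular instance determines the optimal additive term for \emph{fractional} online matching, which is $\frac12-\frac1{2e}+O(\frac1n)$. Montanari, Merlis, Mauras and Perchet~\cite{MMMP26} recently gave a short derivation of the leading term of $\R(T_n)$. We are not aware of an earlier instance on which \ranking does worse than on $T_n$.

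\medskip
\noindent\textbf{Other Models.}
\ranking has also been studied with random arrivals~\cite{KMT11,MY11} and on arbitrary graphs~\cite{CCWZ,DY26}. Those works concern the leading constant. Our surplus slot (Lemma~\ref{lem:removal}) is the bipartite form of the \emph{crucial node} in~\cite{CCWZ}, from which we also take the term \emph{evolving constraint}. To show that the chains stay synchronized, we use a growing error envelope, as in the differential equation method~\cite{Wormald95}.

\section{Preliminaries}\label{sec:pre}

We write $[P]:=\{1,\ldots,P\}$. From now on the online vertices are called \emph{slots}, and \emph{vertex} means offline vertex. The arrival order of the slots is denoted by $\prec$. We fix a perfect matching, and write $v^*$ for the slot that it assigns to the vertex $v$.

\medskip
\noindent\textbf{The \ranking algorithm.}
Each vertex $v$ draws an independent uniform \emph{rank} $y_v\in[0,1)$, and each arriving slot takes its unmatched neighbor of least rank. We assume that the ranks are distinct, which holds almost surely.

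We work with another description, the \emph{sweep}. A time parameter $y$ increases from $0$ to $1$. At time $y_v$ the vertex $v$ \emph{appears} and \emph{fills} its $\prec$-first free neighbor, if it has one. Throughout the paper, time refers to this parameter and not to the arrival of slots.

\begin{fact}[Sweeping by Rank~\cite{KVV90}]\label{fact:sweep}
\ranking and the sweep produce the same matching.
\end{fact}

\begin{proof}
Call an edge $\{u,v\}$ blocking if the slot $u$ is unmatched or has a partner of rank greater than $y_v$, and $v$ is unmatched or has a partner later than $u$. Neither procedure leaves a blocking edge. Only one matching has this property: the non-isolated vertex of least rank must be matched to its first neighbor, and we can delete both and use induction.
\end{proof}

Let $\Phi(y)$ be the set of slots filled by vertices of rank at most $y$. We call this run the \emph{full run}. For a vertex $k$, let $\Phi_k(y)$ be the corresponding set in the \emph{run without $k$}, in which the other ranks are unchanged. Note that $\Phi_k$ does not depend on $y_k$.

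\begin{lemma}[Removing One Vertex]\label{lem:removal}
For all $y$ we have $\Phi_k(y)\subseteq\Phi(y)$, and the difference contains at most one slot. When this slot exists, we call it the \emph{surplus slot} $z_k(y)$. It evolves as follows.
\begin{enumerate}
\item[(i)] It does not exist before time $y_k$. At time $y_k$ it becomes the slot filled by $k$. If $k$ fills no slot, it never exists.
\item[(ii)] Afterwards, it changes exactly when an appearing vertex $v$ fills $z_k$ in the run without $k$. It then moves to the slot filled by $v$ in the full run, which is later in $\prec$. If $v$ fills no slot in the full run, it disappears for good.
\end{enumerate}
\end{lemma}

\begin{proof}
The runs agree before time $y_k$, which gives (i). After that time, if the two sets are ever equal, they remain equal. Otherwise, by induction, the run without $k$ has exactly one more free slot, namely $z_k$. Let $v$ be the next vertex to appear. If $z_k$ is not its first free neighbor in that run, then $v$ acts identically in both runs. If it is, then $v$ fills $z_k$ in that run, and in the full run it fills its next free neighbor, if any.
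\end{proof}

The successive values of $z_k$ are the slots on the alternating path that starts at $k$.

\section{Relating Bad and Good Events to Measure the LP Slack}\label{sec:slack}

Let $x(y):=\frac1n\sum_{k\in V}\Pr[k\text{ has a neighbor outside }\Phi_k(y)]$. This is the probability that a random vertex is matched, given that its rank is $y$. Therefore
\begin{equation}\label{eq:size}
\E|\Phi(y)|=n\int_0^yx(s)\,ds,\qquad \R(G)=n\int_0^1x(y)\,dy .
\end{equation}
The bad event that $k$ is unmatched at rank $y$ is related to the good event that $k^*$ is filled by time $y$. This relation yields the evolving constraint of the following continuous LP, shown with its dual.
\begin{align*}
\min\ \ &\textstyle\int_0^1x(y)\,dy & \max\ \ &\textstyle\int_0^1\omega(y)\,dy\\
\text{s.t.}\ \ &\textstyle x(y)+\int_0^yx(s)\,ds\ge1,\quad x\ge0 & \text{s.t.}\ \ &\textstyle \omega(y)+\int_y^1\omega(s)\,ds\le1,\quad \omega\ge0 .
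\end{align*}
The good event can occur without the bad one in two ways.

\begin{definition}[$N$ and $S$]
The \emph{spare event} $N_k(y)$ is that $k^*\in\Phi_k(y)$ and some neighbor of $k$ is outside $\Phi_k(y)$. The \emph{return event} $S_k(y)$ is that $z_k(y)=k^*$. Let
\[
N(y):=\sum_{k\in V}\Pr[N_k(y)],\qquad S(y):=\sum_{k\in V}\Pr[S_k(y)] .
\]
\end{definition}

\begin{lemma}[Exact Slack]\label{lem:identity}
For every instance $G$ of size $n$,
\[
\R(G)=\Bigl(1-\frac1e\Bigr)n+\int_0^1e^{y-1}\bigl(N(y)+S(y)\bigr)\,dy .
\]
\end{lemma}

\begin{proof}
Let $C(y):=\sum_k\Pr[k^*\in\Phi_k(y)]$. The vertex $k$ has a neighbor outside $\Phi_k(y)$ exactly when $k^*\notin\Phi_k(y)$ or $N_k(y)$ occurs, and these cases are disjoint. Hence $nx(y)=n-C(y)+N(y)$.

By Lemma~\ref{lem:removal}, we have $k^*\in\Phi(y)$ exactly when $k^*\in\Phi_k(y)$ or $S_k(y)$ occurs, and these cases are also disjoint. Since $k\mapsto k^*$ is a bijection, $\E|\Phi(y)|=C(y)+S(y)$. Adding the two equations and using~\eqref{eq:size},
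\[
x(y)+\int_0^yx(s)\,ds=1+\frac{N(y)+S(y)}n .
\]
Multiply by the dual solution $\omega(y):=e^{y-1}$ and integrate over $[0,1]$. As $\omega(y)+\int_y^1\omega(s)\,ds=1$, exchanging the order of integration turns the left side into $\int_0^1x(y)\,dy=\R(G)/n$. Finally, $\int_0^1\omega(y)\,dy=1-1/e$.
\end{proof}

Since $N$ and $S$ are non-negative, the lemma contains the known bound $\rho_n\ge(1-1/e)n$. It remains to find instances on which both terms have small integrals.

\section{Constructing the Hard Instance}\label{sec:instance}

\noindent\textbf{Parameters.}
Fix $\varepsilon\in(0,1)$. Choose a positive integer $r$ so large that $m:=2^{101}r$ satisfies $6m(e/4)^r\le\varepsilon/2$. Let
\begin{equation}\label{eq:param}
P:=\lceil200m^2/\varepsilon\rceil,\qquad w:=m/P,\qquad\text{so that}\quad mw\le\varepsilon/200 .
\end{equation}
These numbers stay fixed. We assume throughout that $n$ is sufficiently large in terms of them, and all asymptotic notation refers to $n\to\infty$. Let $A:=\lceil n/(em)\rceil+1$. Then $A=\Theta(n)$ and $n/A\le3m$.

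The time interval $[0,1)$ is divided into the \emph{windows} $W_p:=[\frac{p-1}P,\frac pP)$ for $p\in[P]$. We also set $W_{P+1}:=[1,2)$. For every integer $p$ let $t_p:=(p-\frac12)/P$. For $p\in[P]$, this is the midpoint of $W_p$.

\subsection{Vertices and Their Schedules}

The slots are divided into $m$ \emph{chains}, indexed by $\Z_m$. Since $m$ is even, each chain has a parity. A vertex $v$ is specified by a pair $(c,d)$, consisting of a chain $c$ and a \emph{deadline} $d\in(0,2)$. Its partner $v^*$ is a slot of chain $c$, and we call $d$ the \emph{nominal time} of that slot. There are no other slots.

Each vertex $(c,d)$ has a finite set of \emph{switching times}. At a time $t\in[0,d)$, it is \emph{scheduled} in the chain
\[
c-\#\{\text{its switching times that are greater than }t\} .
\]
From time $d$ on, it is scheduled nowhere. Thus it advances by one chain at each switching time, and ends in chain $c$. There are two kinds of vertices.

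\begin{itemize}
\item An \emph{anchor} has $d\ge1$ and no switching times.
\item A \emph{traveler} has $d<1$. Its \emph{route length} is $\ell(d):=r\cdot2^{\lceil100d\rceil}\le m/2$. Let $q$ be the largest integer with $q\equiv c-1\pmod2$ and $t_q\le d-1/P$. The switching times are those of the numbers $t_{q-\ell(d)+1},\ldots,t_q$ that are positive.
\end{itemize}

By the choice of $q$, a traveler that switches at time $t_p$ leaves a chain with the parity of $p$. Since $t_q>d-3/P$ and $m/2+2\le m-2$, we also have
\begin{equation}\label{eq:range}
d-w+2/P\ \le\ t_{q-\ell(d)+1}\ \le\ t_q\ \le\ d-1/P .
\end{equation}

\noindent\textbf{Creating the vertices.}
Let $a_c(t)$ be the number of vertices scheduled in chain $c$ at time $t$. We want the nominal times in chain $c$ to have density $a_c$, because this is the rate at which the chain will be filled. We arrange this by working backwards in time.

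First create $A$ anchors in each chain $c$, namely $(c,1+j/A)$ for $j=0,\ldots,A-1$. Then let $t$ decrease from $1$ to $0$. Whenever $t>0$ and $\int_t^1a_c(s)\,ds$ reaches a positive integer, create the traveler $(c,t)$. A traveler created at $t$ is scheduled only at times before $t$, so the definition is not circular.

The sum $a(t):=\sum_ca_c(t)$ counts the deadlines greater than $t$. Hence, for $t<1$,
\[
m(A-1)+\int_t^1a(s)\,ds\ \le\ a(t)\ \le\ mA+\int_t^1a(s)\,ds ,
\]
and Gr\"onwall's inequality gives
\begin{equation}\label{eq:total}
m(A-1)e^{1-t}\le a(t)\le mAe^{1-t} .
\end{equation}
So the process creates a finite number $n'=a(0)$ of vertices, and $n\le n'<n+6m$. We discard the $n'-n$ travelers with the smallest deadlines, breaking ties arbitrarily, together with their partners. Exactly $n$ vertices and $n$ slots remain. The functions $a_c$ keep the values they had before the discarding.

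\begin{lemma}[Counting Slots]\label{lem:count}
The following hold for every chain $c$.
\begin{enumerate}
\item[(i)] For $t\in[0,1)$, the number $L_c(t)$ of slots of chain $c$ with nominal time at most $t$ is within $7m$ of $\int_0^ta_c(s)\,ds$.
\item[(ii)] Every open interval of length $\lambda$ in $[0,3/2]$ contains the nominal times of at least $A\lambda-7m$ slots of chain $c$. For every $p\in[P]$, the interval $(t_p-1/A,t_p]$ contains at least one.
\end{enumerate}
Moreover, even before the discarding:
\begin{enumerate}
\item[(iii)] Every interval of length $\lambda\ge1/P$ contains the deadlines of at most $3mA\lambda$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Before the discarding, the error in (i) is at most $1$. Since $a_c\ge A$ on $[0,1)$, the first nominal time in the chain is at most $1/A$, and consecutive ones differ by at most $1/A$. Fewer than $6m$ slots are discarded, and their nominal times are at most $6m/A<t_1-1/A$. This gives (i) and (ii). By~\eqref{eq:total} and the spacing of the anchors, the number in (iii) is at most $emA\lambda+2m\le3mA\lambda$.
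\end{proof}

For $p\in[P]$ and $c\equiv p\pmod2$, let $H_{p,c}$ be the set of travelers that leave chain $c$ at time $t_p$. Before the discarding, the construction is invariant under the rotation $c\mapsto c+2$. So at that stage the $m/2$ sets with index $p$ have a common size $h_p$, and $h_p\le 2n'/m\le6A$. In the final instance, $|H_{p,c}|\le h_p$. The next lemma is the reason for letting the route lengths grow geometrically.

\begin{lemma}[Few Earlier Switches]\label{lem:switches}
For every $d\in(0,1)$, we have $\sum_{p\in[P]:\,t_p\le d+1/P}h_p\le0.24\,A\,\ell(d)$.
\end{lemma}

\begin{proof}
Let $i:=\lceil100d\rceil$. By~\eqref{eq:range}, a traveler with a switching time at most $d+1/P$ has deadline at most $d+w\le(i+1)/100$. By Lemma~\ref{lem:count}(iii), at most $3mA/100$ travelers have their deadline in $(\frac{j-1}{100},\frac j{100}]$, and each of them switches at most $r2^j$ times. Counting switches before the discarding,
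\[
\frac m2\sum_{p\in[P]:\,t_p\le d+1/P}h_p\ \le\ \frac{3mA}{100}\sum_{j=1}^{i+1}r2^j\ \le\ \frac{12mA}{100}\,\ell(d) .\qedhere
\]
\end{proof}

\subsection{Edges and Arrival Order}

Let $v=(c,d)$ have switching times $b_1<\cdots<b_s$, where $s\ge0$. Put $b_0:=0$ and $b_{s+1}:=d$. For $j=0,\ldots,s$, \emph{leg $j$} of $v$ is the set of slots of chain $c-s+j$ whose nominal times lie in
\[
\Bigl[\,b_j-\frac1{2P},\ b_{j+1}\Bigr] .
\]
We call $b_{j+1}$ the \emph{limit} of the leg. The neighbors of $v$ are the slots in its legs. In particular, leg $0$ is a prefix of its chain, and an anchor is adjacent to every slot of its chain with nominal time at most $1$. The last leg ends with $v^*$, so $v\mapsto v^*$ is a perfect matching.

The arrival order $\prec$ is defined by three rules, in decreasing priority.
\begin{enumerate}
\item Slots are ordered by the window that contains their nominal time.
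\item Within $W_p$, the slots of chains with the parity of $p$ come before the other slots.
\item Remaining ties are broken by nominal time, and then arbitrarily.
\end{enumerate}
This completes the instance $G$.

\begin{fact}[Legs]\label{fact:legs}
Within a chain, $\prec$ agrees with nominal time. Each leg of a vertex entirely precedes its next leg. Each leg contains a slot whose nominal time is within $1/A$ of the limit of the leg.
\end{fact}

\begin{proof}
The first statement is immediate. For the second, let $b_j=t_p$. Leg $j-1$ lies in the windows up to $W_p$, in a chain with the parity of $p$. Leg $j$ lies in the windows from $W_p$ on, in a chain with the other parity. For the third statement, take $v^*$ in the last leg, and use Lemma~\ref{lem:count}(ii) in the other legs.
\end{proof}

Consequently, an appearing vertex fills the first free slot in the first of its legs that is not full.

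\section{Bounding the Slack of the Hard Instance}\label{sec:analysis}

We first show that, with very high probability, every slot is filled at about its nominal time. This rules out spare events. We then bound the return events by following the surplus slot.

\subsection{The Chains Stay Synchronized}

For $p\in[P]$ let $\delta_p:=2^pn^{-1/4}$, and write $\delta(y):=\delta_p$ for $y\in W_p$. For large $n$ we have $1/A<\delta_p<1/(10P)$, and $A\delta_p=\Omega(n^{3/4})$. A vertex $v$ is \emph{borderline} if $y_v$ is within $2\delta(y_v)$ of its deadline or of one of its switching times.

\begin{definition}[Typical Ranks]
The ranks are \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] For every chain $c$ and every $y\in[0,1)$, the number of vertices $v$ that have $y_v\le y$ and are scheduled in $c$ at time $y_v$ is within $n^{2/3}$ of $\int_0^ya_c(s)\,ds$.
\item[(T2)] For every $p\in[P]$, at most $A\delta_p/2$ borderline vertices have their rank in $W_1\cup\cdots\cup W_p$.
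\item[(T3)] Let $Z$ be one of the sets $H_{p,c}$, or the set of anchors of one chain. For every $y\in[0,1)$, the number of $v\in Z$ with $y_v>y$ is within $n^{2/3}$ of $(1-y)|Z|$.
\end{enumerate}
\end{definition}

\begin{lemma}[Concentration]\label{lem:typical}
The probability $\zeta$ that the ranks are not typical is at most $\exp(-\Omega(n^{1/3}))$.
\end{lemma}

\begin{proof}
Each count is a sum of at most $n$ independent indicators. The mean in (T3) is $(1-y)|Z|$. The mean in (T1) is within $6m$ of the integral, the difference being due to the discarded vertices. These counts are monotone in $y$, and their means change by at most $1$ when $y$ changes by $1/n$. So Hoeffding's inequality, with a union bound over the multiples of $1/n$, handles (T1) and (T3).

For (T2), a vertex with rank in $W_p$ can be borderline only on account of its deadline $d$ or of the switching time $t_p$. In either case $d\in[t_p-1/P,\ t_p+w-2/P]$, using~\eqref{eq:range}. By Lemma~\ref{lem:count}(iii), at most $3mAw$ vertices have such a deadline. Each of them is borderline with rank in $W_p$ with probability at most $8\delta_p$. By~\eqref{eq:param}, the mean of the count in (T2) is therefore at most
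\[
24mwA(\delta_1+\cdots+\delta_p)\le48mwA\delta_p\le A\delta_p/4 .
\]
A violation requires a deviation of $\Omega(n^{3/4})$, and Hoeffding's inequality applies again.
\end{proof}

\begin{lemma}[Synchronization]\label{lem:sync}
Suppose the ranks are typical, and consider the full run or the run without any one vertex. The following hold at every time $y\in[0,1)$, both before and after a vertex of rank $y$ is processed.
\begin{enumerate}
\item[(a)] The filled slots of each chain form a prefix of the chain.
\item[(b)] Slots with nominal time at most $y-\delta(y)$ are filled. Slots with nominal time at least $y+\delta(y)$ are free.
\item[(c)] Every processed vertex $v$ that is not borderline has filled a slot in the chain where it is scheduled at time $y_v$. If it is scheduled nowhere at that time, it has filled no slot.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta:=\delta(y)$. We first show that (a) and (c) imply (b). By (c) and (T2), the number of filled slots in chain $c$ differs from the count in (T1) by at most $A\delta/2+2$. The term $2$ accounts for the removed vertex and for an unprocessed vertex of rank $y$. By (T1) and Lemma~\ref{lem:count}(i), the number of filled slots thus differs from $L_c(y)$ by at most
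\[
A\delta/2+2+n^{2/3}+7m\ <\ A\delta-7m .
\]
By Lemma~\ref{lem:count}(ii), a slot with nominal time at most $y-\delta$ has position at most $L_c(y)-(A\delta-7m)$ in the chain. A slot with nominal time at least $y+\delta$ has position greater than $L_c(y)+(A\delta-7m)$. Now (b) follows from (a).

We prove (a) and (c) by induction on the number of processed vertices. Both hold initially. Let $v$ appear at time $y$, so that (a), (b) and (c) hold just before it is processed. Let $b_0,\ldots,b_{s+1}$ be as in the definition of its legs.

\emph{Property (a).} Suppose $v$ fills the first free slot of its leg $j$. If $j=0$, this is the first free slot of the chain, because leg $0$ is a prefix. If $j\ge1$, then leg $j-1$ is full. By Fact~\ref{fact:legs} it contains a slot with nominal time greater than $b_j-\delta$, so (b) gives $b_j<y+2\delta$. Hence $b_j-\frac1{2P}<y-\delta$. By (b), all slots that come before leg $j$ in its chain are filled. So again $v$ fills the first free slot of a chain.

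\emph{Property (c).} Suppose $v$ is not borderline. A leg with limit at most $y$ then has limit less than $y-2\delta$, and is full by (b). A leg with limit greater than $y$ has limit greater than $y+2\delta$, and contains a free slot by Fact~\ref{fact:legs} and (b). Therefore $v$ fills a slot in the leg $j$ with $b_j\le y<b_{j+1}$, and fills no slot if $y\ge b_{s+1}$. This is what (c) asserts.
\end{proof}

\subsection{Spare Events}

\begin{lemma}[No Spare Neighbors]\label{lem:spare}
For every $y\in[0,1)$, we have $N(y)\le n\zeta$.
\end{lemma}

\begin{proof}
We show that $N_k(y)$ cannot occur when the ranks are typical. Let $k$ have deadline $d$, suppose $k^*\in\Phi_k(y)$, and apply Lemma~\ref{lem:sync} to the run without $k$. The last leg of $k$ ends with $k^*$, so it is full by (a). By (b) we have $d<y+\delta(y)$. Every other leg has limit at most $d-1/P<y-\delta(y)$, so it is full by (b).
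\end{proof}

\subsection{Return Events}

For $p\in[P]$ and $c\equiv p\pmod2$, the \emph{gate} $(p,c)$ is the last slot of chain $c$ with nominal time at most $t_p$. We call $p$ its \emph{index}. By Lemma~\ref{lem:count}(ii), its nominal time lies in $W_p$. So gates of smaller index come earlier in $\prec$.

\begin{lemma}[Motion of the Surplus Slot]\label{lem:motion}
Suppose the ranks are typical, and fix a vertex $k$.
\begin{enumerate}
\item[(i)] The slot $z_k$ is the last filled slot of its chain in the full run, and the first free slot of its chain in the run without $k$.
\item[(ii)] If $z_k$ has nominal time at most $1$ and an anchor of its chain appears, then $z_k$ moves or disappears.
\item[(iii)] The slot $z_k$ changes chain only by a \emph{crossing}: it is at a gate $(p,c)$, a vertex of $H_{p,c}$ appears, and it moves to chain $c+1$.
\item[(iv)] The slot $z_k$ visits at most one gate of each index.
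\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemmas~\ref{lem:removal} and~\ref{lem:sync}(a). In (ii), the anchor is adjacent to $z_k$ and has no neighbors in other chains. By (i), it fills $z_k$ in the run without $k$.

For (iii), suppose that $v$ appears at time $y$ and fills $z_k$ in the run without $k$. Let $z_k$ lie in leg $j$ of $v$. In the full run, all neighbors of $v$ up to and including $z_k$ are filled. There are three cases.
\begin{itemize}
\item The slot $z_k$ is not the last one of leg $j$. The next slot of the chain is free by (i), so $v$ fills it and $z_k$ stays in its chain.
\item The slot $z_k$ is the last one of the last leg. Then $v$ fills no slot, and $z_k$ disappears.
\item The slot $z_k$ is the last one of a leg whose limit is a switching time $t_p$ of $v$. Then $z_k$ is a gate $(p,c)$, and $v\in H_{p,c}$. Since $z_k$ was free in the run without $k$, Lemma~\ref{lem:sync}(b) gives $t_p>y-\delta(y)$. Leg $j+1$ has limit at least $t_p+1/P>y+2\delta(y)$. By Fact~\ref{fact:legs} and Lemma~\ref{lem:sync}(b), it contains a free slot in the full run. So $z_k$ moves to chain $c+1$.
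\end{itemize}

For (iv), recall that $z_k$ only moves forward in $\prec$. A crossing at the gate $(p,c)$ leads to a slot in $W_p$ or a later window, in a chain whose parity differs from that of $p$. This slot comes after all gates of index $p$. If $z_k$ moves on from the gate without crossing, then by (iii) the next gate that it visits is in the same chain, and has a larger index.
\end{proof}

Let $\F_y$ be the $\sigma$-field that records which vertices have appeared by time $y$, and their ranks. Both runs up to time $y$ are determined by $\F_y$. If $\sigma$ is a stopping time at which a vertex appears, then, given $\F_\sigma$, the remaining ranks are independent and uniform on $(\sigma,1)$.

Call a time $y$ \emph{balanced} if $y\le1-1/P$ and all the estimates in (T3) hold at $y$. Whether $y$ is balanced is determined by $\F_y$. When the ranks are typical, every $y\le1-1/P$ is balanced.

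\begin{lemma}[The Path Rarely Reaches the Partner]\label{lem:reach}
For every vertex $k$,
\[
\Pr\bigl[z_k(y)=k^*\text{ for some }y\le1-1/P\bigr]\ \le\ 2w+(e/4)^r+\zeta .
\]
If $k$ is an anchor and the ranks are typical, the event does not occur.
\end{lemma}

\begin{proof}
The partner of an anchor has nominal time at least $1$. For typical ranks it is free up to time $1-1/P$, by Lemma~\ref{lem:sync}(b). So let $k=(c,d)$ be a traveler. Put $\ell:=\ell(d)$ and $I:=\{p\in[P]:t_p\le d+1/P\}$.

\emph{Crossings are unlikely.} The following definitions do not assume typical ranks. Let $\sigma_p$ be the first time at which $z_k$ is a gate of index $p$, if there is such a time, and let $c_p$ be the chain of that gate. Let $E_p$ be the event that
\begin{itemize}
\item $\sigma_p$ exists and is balanced, and
\item $z_k$ is moved away from this gate by a vertex of $H_{p,c_p}$, and no anchor of chain $c_p$ appears after $\sigma_p$ and before this move.
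\end{itemize}
Consider the members of $H_{p,c_p}$ and the anchors of chain $c_p$ that have not appeared by time $\sigma_p$. The event $E_p$ requires the first of them to belong to $H_{p,c_p}$. Their order is uniformly random given $\F_{\sigma_p}$. So if $\sigma_p$ is balanced, then
\[
\Pr[E_p\mid\F_{\sigma_p}]\ \le\ \frac{(1-\sigma_p)h_p+n^{2/3}}{(1-\sigma_p)A-n^{2/3}}\ \le\ \frac{h_p+Pn^{2/3}}{A-Pn^{2/3}}\ =:\ \pi_p ,
\]
and otherwise the conditional probability is $0$. We have $\pi_p=h_p/A+o(1)$. Since $P$ is fixed, Lemma~\ref{lem:switches} gives $\sum_{p\in I}\pi_p\le0.24\,\ell+o(1)\le\ell/4$.

The slot $z_k$ only moves forward in $\prec$. Hence, if $p<p'$ and $\sigma_{p'}$ exists, then $E_p$ is decided by time $\sigma_{p'}$. Conditioning repeatedly, starting from the largest index, we obtain $\Pr[\bigcap_{p\in J}E_p]\le\prod_{p\in J}\pi_p$ for every $J\subseteq I$. A union bound over the sets $J$ of size $\ell$ gives
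\begin{equation}\label{eq:tail}
\Pr[\text{at least $\ell$ of the events $E_p$, $p\in I$, occur}]\ \le\ \frac{(\ell/4)^\ell}{\ell!}\ \le\ (e/4)^\ell\ \le\ (e/4)^r .
\end{equation}

\emph{Many crossings are needed.} The probability that $y_k\in[d-w,d+w]$ is at most $2w$. Suppose that $y_k$ is outside this interval, that the ranks are typical, and that $z_k$ reaches $k^*$ by time $1-1/P$. It suffices to show that the event in~\eqref{eq:tail} occurs.

By~\eqref{eq:range}, the vertex $k$ is not borderline. If $y_k>d+w$, then $k$ fills no slot by Lemma~\ref{lem:sync}(c), and $z_k$ never exists. So $y_k<d-w$. By~\eqref{eq:range}, the vertex $k$ then has exactly $\ell$ switching times, all greater than $y_k$. By Lemma~\ref{lem:sync}(c), the slot $z_k$ starts in chain $c-\ell$.

Since $0<\ell<m$, parts (iii) and (iv) of Lemma~\ref{lem:motion} show that $z_k$ makes at least $\ell$ crossings before it reaches $k^*$, at gates with distinct indices. These gates precede $k^*$, so their windows are no later than the window of $d$, and their indices belong to $I$. For each such index $p$, the time $\sigma_p$ is at most $1-1/P$ and is therefore balanced. By Lemma~\ref{lem:motion}(ii), no anchor of the chain appears while $z_k$ waits at the gate for its crossing. So $E_p$ occurs.
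\end{proof}

\begin{lemma}[Total Return Time]\label{lem:return}
We have $\int_0^1S(y)\,dy\le13mw+6m(e/4)^r+o(1)$.
\end{lemma}

\begin{proof}
The integral is the expectation of $\sum_k\int_0^1\mathbf 1[z_k(y)=k^*]\,dy$. Ranks that are not typical contribute at most $n\zeta=o(1)$. We split the contribution of typical ranks into two parts.

\emph{Times after $1-1/P$.} By Lemma~\ref{lem:motion}(i), if $z_k(y)=k^*$ then $k^*$ is the last filled slot of its chain in the full run. At any one time this holds for at most $m$ vertices $k$. So these times contribute at most $m/P=w$.

\emph{Times up to $1-1/P$.} Anchors contribute nothing, by Lemma~\ref{lem:reach}. Let $k=(c,d)$ be a traveler, and let $\sigma$ be the first time at which $z_k=k^*$. If $\sigma$ exists and is balanced, let $D_k$ be the time from $\sigma$ until the next anchor of chain $c$ appears. Otherwise let $D_k:=0$. The surplus slot never comes back to a slot that it has left. So, by Lemma~\ref{lem:motion}(ii), the contribution of $k$ is at most $\E[D_k]$.

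At a balanced time $\sigma$, the number $\alpha$ of anchors of chain $c$ that have yet to appear is at least $(1-\sigma)A-n^{2/3}\ge(1-\sigma)A/2$. Therefore $\E[D_k\mid\F_\sigma]=(1-\sigma)/(\alpha+1)\le2/A$, and Lemma~\ref{lem:reach} gives
\[
\E[D_k]\le\frac2A\bigl(2w+(e/4)^r+\zeta\bigr) .
\]
Since $n/A\le3m$, the sum over all $k$ is at most $12mw+6m(e/4)^r+o(1)$. Adding $w\le mw$ completes the proof.
\end{proof}

\subsection{The Worst Case of \ranking}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $\varepsilon<1$. For every sufficiently large $n$, Section~\ref{sec:instance} gives an instance $G$ of size exactly $n$. Since $e^{y-1}\le1$, Lemmas~\ref{lem:identity}, \ref{lem:typical}, \ref{lem:spare} and~\ref{lem:return} give
\[
\R(G)-\Bigl(1-\frac1e\Bigr)n\ \le\ 13mw+6m(e/4)^r+o(1)\ \le\ \frac{13\varepsilon}{200}+\frac\varepsilon2+o(1) ,
\]
which is at most $\varepsilon$ for large $n$. Lemma~\ref{lem:identity} also gives $\rho_n\ge(1-1/e)n$ for every $n$. Hence $\rho_n-(1-1/e)n$ tends to $0$.
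\end{proof}

\end{document}
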